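\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\N}{\mathcal N}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}
\setlist{itemsep=2pt,topsep=4pt}
\title{Matroids, Graphs, and Lattices:\\ A Decomposition Theorem for Immunity\\ to the Strong Braess Paradox}
\author{Claude}
\date{Autonomous unpublished manuscript}
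\begin{document}
\maketitle

\begin{abstract}
A strategy family of a nonatomic congestion game is \emph{immune} to the strong Braess paradox if lowering resource costs or demand can never raise the equilibrium cost. The classical examples are the paths of a series-parallel network and the bases of a matroid. Chen, Wang, and Yu (2026) gave a test for immunity and asked for a construction of the systems that pass it.

We give such a construction for all \emph{graded} families, those whose strategies have equal weight under some positive resource weights. They include all families of equal-size strategies and all path families of acyclic networks. We prove that a graded family is immune if and only if it is obtained by repeated substitution from three basic classes: the bases of a matroid, the edges of an arbitrary graph, and a class derived from distributive lattices. An arbitrary family is immune if and only if each of its trade-closed menus can be built in this way.

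For several populations with private outside options, we show that immunity holds exactly when any two connected components of the strategy families are equal or disjoint, and each component is immune.
\end{abstract}

\section{Introduction}
In Braess's example \cite{braess}, a faster road makes every driver slower. Two kinds of structure have long been known to rule this out for all cost functions: series-parallel networks \cite{milchtaich} and matroids \cite{fujishige}. Fujishige, Goemans, Harks, Peis, and Zenklusen \cite{fujishige} asked which fixed set systems have this immunity.

Chen, Wang, and Yu \cite{cwy} answered with a criterion. For one population, every set of strategies that can be simultaneously cheapest under positive costs must define a series-parallel column matroid. The criterion can be applied to any given family, but it does not say which families satisfy it. Their paper closes by asking for a constructive global description.

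The two classical examples suggest an answer. One may replace a resource of an immune family by another immune family, and series-parallel networks arise in this way from the two matroid families $\{ab\}$ and $\{a,b\}$. (We write $ab$ for the set $\{a,b\}$.) It is tempting to guess that matroids generate everything. They do not. The family $\{ab,bc,cd\}$ is immune, has no nontrivial decomposition, and is not a matroid. We determine all such indecomposable examples among graded families.

\subsection{Main contributions}
First, we identify \emph{two further classes of immune families}. The edge set of every graph, with vertices as resources, is immune. So is every \emph{lattice family}, in which a strategy records the outcomes of binary decisions subject to precedence constraints. As a consequence, the vertex covers of any bipartite graph form an immune family.

Second, we prove a \emph{decomposition theorem}: matroids, graphs, and lattice families generate all immune graded families by substitution (Theorem~\ref{thm:main}). None of the three classes can be omitted. The menus examined by the criterion of \cite{cwy} are graded, so the theorem also lists the menus that can occur in an arbitrary immune family (Corollary~\ref{cor:menus}).

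Third, we describe the immune \emph{multipopulation systems with outside options}, a standard model of elastic demand (Theorem~\ref{thm:multi}). Here no gradedness is needed.

We do not settle the question of \cite{cwy} in full. For a family that is not graded, our description is menu by menu and not global. For several populations without outside options, we prove only a sufficient construction.

\subsection{High-level ideas}
By \cite{cwy}, the span of an immune graded family is, after scaling, the flow space of a series-parallel network. The same holds for each facet of its convex hull, and this forces the facet inequalities to be local in the network. We deduce that the network of an indecomposable family is either one bundle of parallel arcs or several bundles in series.

For bundles in series, each strategy takes one resource from each bundle, and the facets forbid certain pairs. With two bundles the family is a bipartite graph. With three or more, each bundle is forced to encode a single binary decision, which gives a lattice family.

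For one bundle, we apply induction to the \emph{links}, the subfamilies containing a given resource. The key estimate says that if two adjacent strategies intersect and differ by more than a single swap, then they share at least half of their weight. It lets us extend a decomposition of one link to the whole family. If no link contains a piece that can be extended, then all links are matroids, and the family is a matroid or a graph.

\subsection{Related work}
\paragraph{Characterizations of immunity.}
The closest work is \cite{cwy}. We use its criterion as our starting point and restate it as Theorem~\ref{thm:cwy}. Milchtaich \cite{milchtaich} and Chen, Diao, and Hu \cite{cdh} characterize immune networks. In \cite{fujishige}, matroids are shown to be immune under any sharing of resources, and to be necessary when the sharing is arbitrary. Cominetti, Dose, and Scarsini \cite{cominetti} build games with monotone equilibria from singleton games by series and parallel operations. That construction is sufficient but is not a classification.

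\paragraph{Decomposition of set systems.}
Substitution and modules come from reliability theory \cite{birnbaum}; see \cite{mohring} for a survey. In its form, our theorem is modeled on results such as Seymour's decomposition of regular matroids \cite{seymour}. The last step of our proof uses a local characterization of matroids by Terai and Trung \cite{terai}, in which graphs are the low-dimensional exception.

\subsection{Paper organization}
Section~\ref{sec:model} states the results and Section~\ref{sec:prelim} collects tools. Section~\ref{sec:suff} proves that the construction yields immune families. Sections~\ref{sec:facets}--\ref{sec:flat} prove the converse. Section~\ref{sec:multi} treats several populations, and Section~\ref{sec:examples} gives examples.

\section{Model and main results}\label{sec:model}
\subsection{Immunity and graded families}
A \emph{family} $\F$ is a finite nonempty collection of nonempty finite sets, called strategies. Their union $E$ is the set of resources. We write $\chi^S$ for the incidence vector of $S$, and $x(X)=\sum_{e\in X}x_e$. A family is \emph{connected} if it cannot be split into two subfamilies on disjoint resource sets. Its \emph{components} are its maximal connected subfamilies.

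Population $i$ spreads a demand $d_i>0$ over a family $\F_i$. Each resource has a continuous, nondecreasing, nonnegative cost function $c_e$ of its total load, and a strategy costs the sum of its resource costs. In a Wardrop equilibrium, each population uses only its cheapest strategies. Their cost $\lambda_i(c,d)$ does not depend on the equilibrium. The system $(\F_i)$ is \emph{immune} if $\lambda_i(\bar c,\bar d)\le\lambda_i(c,d)$ for all $i$ whenever $\bar c\le c$ and $0<\bar d\le d$. A family is immune if it is immune as a one-population system.

A \emph{menu} of $\F$ is the set of all strategies minimizing $p(S)$ for some $p\in\R^E_{>0}$. These are the positively exposed, or trade-closed, menus of \cite{cwy}. A \emph{basic point} of an affine space is a point with inclusion-minimal support.

\begin{theorem}[{\cite[Theorem 2.6, Propositions 4.4 and 5.1]{cwy}}]\label{thm:cwy}\leavevmode
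\begin{enumerate}[label=\textup{(\alph*)}]
\item A family is immune if and only if, for every menu $\HH$, all basic points of the affine hull of $\{\chi^S:S\in\HH\}$ are nonnegative.
\item In that case, for every menu, the matrix with rows $(1,\chi^S)$, $S\in\HH$, has a connected series-parallel column matroid once its zero columns are removed.
\item Let $(\F_i)$ be immune, and let $(\HH_i)$ be menus defined by one common weight vector. Let $L$ be spanned by the vectors $\chi^S-\chi^T$ with $S,T$ in the same $\HH_i$. Then all basic points of $\chi^S+L$ are nonnegative, for every $i$ and every $S\in\HH_i$.
\end{enumerate}
\end{theorem}

\begin{definition}
A family is \emph{graded} if there is a \emph{grading} $q\in\R^E_{>0}$ with $q(S)=1$ for every strategy $S$.
\end{definition}
These are the families that are trade-closed in themselves \cite[Corollary 3.3]{cwy}. Every menu is graded. So is every family of equal-size strategies, and so is the family of source--sink paths in an acyclic network.

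\subsection{Basic families and substitution}
\begin{definition}
A family is \emph{basic} if it is of one of the following kinds.
\begin{enumerate}[label=\textup{(\roman*)}]
\item A \emph{matroid family} consists of the bases of a matroid.
\item A \emph{graph family} consists of the edges of a simple graph, each viewed as a set of two vertices.
\item A \emph{lattice family} is given by a digraph $D$ on $\{1,\dots,m\}$ and a set $W\subseteq\{1,\dots,m\}$. Its resources are the \emph{literals} $a_i^+,a_i^-$ for all $i$ and the \emph{wildcards} $w_i$ for $i\in W$. Call $J\subseteq\{1,\dots,m\}$ \emph{closed} if no arc of $D$ leaves $J$. To form a strategy, choose a closed set $J$, and take $a_i^+$ for $i\in J$ and $a_i^-$ for $i\notin J$. Then replace any number of the literals with $i\in W$ by the corresponding wildcards $w_i$.
\end{enumerate}
\end{definition}
The closed sets form a distributive lattice, and every finite distributive lattice arises in this way.

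Let $\N$ be a family on $\{1,\dots,n\}$, and let $\G_1,\dots,\G_n$ be families on disjoint sets, called \emph{blocks}. The \emph{substitution} is
\[
 \N[\G_1,\dots,\G_n]=\Bigl\{\textstyle\bigcup_{j\in B}U_j:\ B\in\N,\ U_j\in\G_j\text{ for }j\in B\Bigr\}.
\]
A family is \emph{constructible} if it is obtained from basic families by repeated substitution.

A nonempty set $M\subseteq E$ is a \emph{module} of $\F$ if $(S\cap M)\cup(T\setminus M)\in\F$ for all strategies $S,T$ that meet $M$. The nonempty traces $S\cap M$ form the \emph{inner family} of $M$. The blocks of a substitution are modules. Conversely, a partition of $E$ into modules expresses $\F$ as a substitution of their inner families into a \emph{quotient} $\N$. A family is \emph{prime} if it has no module $M$ with $1<|M|<|E|$.

\subsection{Decomposition for a single population}
\begin{theorem}[Decomposition]\label{thm:main}
A graded family is immune if and only if it is constructible. Every prime immune graded family is a matroid family, a graph family, or a lattice family.
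\end{theorem}

\begin{corollary}\label{cor:menus}
An arbitrary family is immune if and only if all its menus are constructible.
\end{corollary}
Indeed, a menu is graded and is a menu of itself, and its menus are menus of the ambient family. By Theorem~\ref{thm:cwy}(a), a family is therefore immune exactly when all its menus are immune.

\subsection{Multiple populations with outside options}
A strategy that contains another strategy of the same population does not affect equilibrium costs. We may therefore assume that no such containment occurs.

\begin{theorem}[Outside options]\label{thm:multi}
Let $\F_1,\dots,\F_k$ be families, in none of which one strategy contains another. Give population $i$ the strategies of $\F_i$ and one more strategy $\{o_i\}$, where the resource $o_i$ occurs nowhere else. This system is immune if and only if
\begin{enumerate}[label=\textup{(\roman*)}]
\item every component of every $\F_i$ is immune, and
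\item any two such components are equal or have disjoint resource sets.
\end{enumerate}
\end{theorem}
When the $\F_i$ are graded, condition (i) says that the components are constructible.

\section{Faces, modules, and networks}\label{sec:prelim}
Let $\F$ be graded by $q$. Let $V(\F)$ be the span of its incidence vectors, and put $g(x)=\sum_eq_ex_e$ on $V(\F)$. We call $\F$ \emph{flat} if $V(\F)=\R^E$. A flat family has only one grading. We identify strategies with their incidence vectors in $\conv\F$, in $\cone\F$, and as arguments of linear forms.

A \emph{face} is the set of strategies in a face of $\conv\F$. Adding a multiple of $q$ makes any weight vector positive, so the faces are exactly the menus. Faces of an immune graded family are therefore immune. The \emph{link} $\F(k)=\{S\in\F:k\in S\}$ is a face.

An \emph{edge} is a face $\{S,T\}$ with two members. Its \emph{sides} are $S\setminus T$ and $T\setminus S$, its \emph{common part} is $S\cap T$, and its \emph{weight} is $q(S\setminus T)=q(T\setminus S)$. Any two members of a face are joined by a path of edges within that face. Applying this to links shows that, in a connected family, any two strategies are joined by a path of edges with nonempty common parts. In a matroid family, every edge exchanges one element for another \cite{ggms}.

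A \emph{facet form} is a linear form $h$ on $V(\F)$ that is nonnegative on $\F$ and whose zero set in $\F$ spans a hyperplane of $V(\F)$. This zero set is a \emph{facet}. If $|\F|\ge2$, then $\conv\F$ consists of the $x\in V(\F)$ with $g(x)=1$ and $h(x)\ge0$ for all facet forms $h$. Every $0$-$1$ point of $\conv\F$ is a strategy.

Removing resources from all strategies preserves immunity as long as no strategy becomes empty, since it amounts to giving those resources zero cost. A substitution is graded if and only if all its constituents are.

\begin{lemma}\label{lem:subst}
Let $\F=\N[\G_1,\dots,\G_n]$ be graded.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The faces of $\F$ are the families $\N'[\G_1',\dots,\G_n']$, where $\N'$ and the $\G_j'$ are faces of $\N$ and the $\G_j$.
\item $\dim V(\F)=\dim V(\N)+\sum_j(\dim V(\G_j)-1)$.
\item If $\F$ is immune, then so are $\N$ and all $\G_j$.
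\item If $\N$ is prime and $n\ge3$, then the only module of $\F$ that meets two blocks is $E$.
\end{enumerate}
\end{lemma}
\begin{proof}
Minimizing a weight over $\F$ means minimizing it in each block and then minimizing over $\N$. The block minima can be set arbitrarily by adding multiples of the block gradings. This proves (a).

The space $V(\F)$ contains the difference of any two strategies of one $\G_j$. Modulo these differences it is a copy of $V(\N)$, which gives (b).

By (a), each constituent is obtained from a face of $\F$ by removing resources. This gives (c). Part (d) is a standard consequence of the three modules theorem \cite{birnbaum,mohring}.
\end{proof}
By (a), an edge of $\F$ is either \emph{inner}, changing the strategy in one block, or \emph{outer}, coming from an edge of $\N$. By (a) and (b), a facet form of a block family with at least two members is a facet form of $\F$. By (b), $\F$ is flat if and only if all its constituents are flat.

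In what follows, a \emph{network} is a two-terminal series-parallel network with arc set $E$, directed from source to sink, together with multipliers $\sigma\in\R^E_{>0}$. It \emph{represents} $\F$ if $V(\F)$ consists of the vectors $x$ for which $(\sigma_ex_e)_{e\in E}$ is a source--sink flow, and this flow has value $g(x)$. Flows may have negative entries.

\begin{lemma}\label{lem:network}
A graded family is immune if and only if each of its faces is represented by a network.
\end{lemma}
\begin{proof}
Let $\HH$ be a face of an immune family, and consider the dual of the matroid in Theorem~\ref{thm:cwy}(b). It is the cycle matroid of a two-terminal series-parallel network with an added return edge, which corresponds to the all-ones column; see the proof of \cite[Proposition 6.1]{cwy}. A real representation of a binary matroid is unique up to row operations and column scaling \cite{brylawski}. Hence $V(\HH)$ is the flow space of this network for some nonzero multipliers $\sigma_e$. Each source--sink path gives a basic point whose nonzero coordinates are $1/\sigma_e$. Theorem~\ref{thm:cwy}(a) now gives $\sigma>0$.

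Conversely, the unit flows of minimal support are the undirected source--sink paths. In a series-parallel network all such paths are directed, so all basic points are nonnegative.
\end{proof}

We identify paths and cycles of a representing network with the corresponding unit flows and circulations in $V(\F)$. A \emph{bundle} is a set of parallel arcs. For a bundle $X$, we write $\varphi_X(x)=\sum_{e\in X}\sigma_ex_e$ for the flow through it. A flat family is represented by one bundle with $\sigma=q$.

\section{Immunity of constructible families}\label{sec:suff}
\begin{proposition}\label{prop:subst}
If the system $(\N_i)$ and the families $\G_1,\dots,\G_n$ are immune, then the system $(\N_i[\G_1,\dots,\G_n])$ is immune.
\end{proposition}
\begin{proof}
For given costs, let $\ell_j(y)$ be the equilibrium cost of $\G_j$ at demand $y\ge0$. This function is continuous (see \cite[Lemma A.1]{cwy}), and it is nondecreasing because $\G_j$ is immune. Take an equilibrium of $(\N_i)$ with costs $\ell_j$. Distribute the load on each $j$ according to an equilibrium of $\G_j$, independently for different blocks. The result is an equilibrium of the substituted system with the same population costs. Lowering the resource costs lowers each function $\ell_j$, again because $\G_j$ is immune. The claim follows from the immunity of $(\N_i)$.
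\end{proof}

\begin{proposition}\label{prop:basic}
Basic families are immune.
\end{proposition}
\begin{proof}
For matroids this is \cite[Theorem 3.1]{fujishige}. For the other two classes we apply Lemma~\ref{lem:network}.

A face of a graph family is a graph family. The edges of a connected nonbipartite graph span the whole space, which is represented by one bundle. The edges of a connected bipartite graph with color classes $X,X'$ span $\{x:x(X)=x(X')\}$, which is represented by two bundles in series. Compose the networks of the components in parallel.

Now fix weights on a lattice family. Let $O_i^+$ be the set of cheapest resources in $\{a_i^+,w_i\}$, and let $O_i^-$ be the set of cheapest resources in $\{a_i^-,w_i\}$; omit $w_i$ if $i\notin W$. The cheapest strategies are formed by choosing an optimal closed set $J$, and then any element of $O_i^+$ for $i\in J$ and of $O_i^-$ for $i\notin J$. The optimal closed sets minimize a modular function, so they form a sublattice $\mathcal L$.

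Call $i$ \emph{varying} if it lies in some but not all members of $\mathcal L$. Group the varying indices into classes that occur in exactly the same members. A maximal chain of $\mathcal L$ adds these classes one at a time. Hence their indicator functions and the constant function are linearly independent on $\mathcal L$.

Compose the following networks in series:
\begin{itemize}
\item for each nonvarying $i$, the bundle $O_i^+$ or $O_i^-$ that is used;
\item for each varying $i$ with $w_i\in O_i^+\cap O_i^-$, the bundle $O_i^+\cup O_i^-$;
\item for each class, with $i$ ranging over its remaining indices, the series composition of the bundles $O_i^+$ in parallel with the series composition of the bundles $O_i^-$.
\end{itemize}
Every strategy of the face is a path in this network. The span of the face contains the difference of any two arcs of a bundle. Fix one arc in each bundle, taking $w_i$ in bundles of the second kind. The linear independence above shows that the strategies using only these arcs span all flows on them. Thus the network represents the face.
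\end{proof}

\section{From facets to modules}\label{sec:facets}
Throughout this section, $\F$ is immune and graded, and a network representing it is fixed. The statements are trivial when $|\F|=1$, so we assume $|\F|\ge2$.

\subsection{Two tests}
\begin{lemma}\label{lem:test}
Let $M$ be the arc set of a subnetwork that meets the rest only in its two terminals, and let $\varphi(x)$ be the flow through it. Suppose that every facet form depends either only on $x|_M$, or only on $x|_{E\setminus M}$ and $\varphi(x)$. Then $M$ is a module.
\end{lemma}
\begin{proof}
Let $S$ and $T$ meet $M$. The network is acyclic, so $\varphi(S),\varphi(T)>0$. The vector
\[
 \chi^{T\setminus M}+\frac{\varphi(T)}{\varphi(S)}\,\chi^{S\cap M}
\]
is a unit flow and satisfies every facet inequality. It lies in $\conv\F$, so its coordinates are at most one and $\varphi(T)\le\varphi(S)$. By symmetry, equality holds. The vector is then a $0$-$1$ point of $\conv\F$, and hence a strategy.
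\end{proof}

\begin{lemma}\label{lem:rules}
Let $h$ be a facet form.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If the union of two source--sink paths $P,P'$ contains exactly one cycle, then $h(P)=h(P')$ or $h(P)h(P')\le0$.
\item If a source--sink path $P$ and a cycle $C$ share at most one node, then $h(P)=0$ or $h(C)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
In both cases, the unit flows supported on the union form a line. If $h$ is not constant on this line, it vanishes at exactly one point $z$ of it. Then $z$ is a basic point of the affine hull of the facet, so $z\ge0$. In (a), this means that $z$ lies between $P$ and $P'$. In (b), it means that $z=P$, because $C$ has entries of both signs.
\end{proof}

\subsection{Series parts}
A \emph{proper series part} is a series composition of at least two networks that occurs as one branch of a parallel composition.

\begin{lemma}\label{lem:series}
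The arc set $M$ of a proper series part is a module.
\end{lemma}
\begin{proof}
We apply Lemma~\ref{lem:test}. If a facet form $h$ vanishes on all cycles in $M$, then it depends on $x|_M$ only through $\varphi(x)$. Otherwise, let $h(C)\ne0$ for a cycle $C\subseteq M$. This cycle lies in one factor of the series composition, so it contains at most one terminal of $M$. By Lemma~\ref{lem:rules}(b), $h$ vanishes on every path that avoids $M$. These paths span all flows that are zero on $M$. Hence $h$ depends only on $x|_M$.
\end{proof}
In particular, the network of a prime family is one bundle or several bundles in series.

\subsection{Bundles}
Suppose now that the network is a series composition of bundles $X_1,\dots,X_m$. For a subset $Y$ of a bundle, $\bar Y$ denotes its complement in that bundle. Write a linear form as $h(x)=\sum_e\alpha_e\sigma_ex_e$, and call the $\alpha_e$ its \emph{coefficients}. Differences of coefficients within a bundle are determined by $h$.

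\begin{lemma}\label{lem:forms}
Every facet form is of one of two types.
\begin{enumerate}[label=\textup{(\roman*)}]
\item An \emph{internal form} is supported on one bundle. Its coefficients there take at most one positive and at most one negative value.
\item A \emph{cross form} is a positive multiple of $g-\varphi_Y-\varphi_{Y'}$, where $Y$ and $Y'$ are nonempty proper subsets of two different bundles.
\end{enumerate}
The facet of a cross form uses every resource, and it has $Y\cup\bar Y'$ and $\bar Y\cup Y'$ as modules.
\end{lemma}
\begin{proof}
Suppose that the coefficients are constant on all bundles but one. As $\varphi_{X_i}=g$ for all $i$, we may take them to be zero on those bundles. Lemma~\ref{lem:rules}(a) then gives (i).

Otherwise, take coefficients $\alpha<\alpha'$ in one bundle and $\beta<\beta'$ in another. Let $s$ be any sum of one coefficient from each remaining bundle. Lemma~\ref{lem:rules}(a) gives
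\[
 \alpha+\beta+s\le0\le\alpha'+\beta+s
 \qquad\text{and}\qquad
 \alpha'+\beta+s\le0\le\alpha'+\beta'+s.
\]
Thus $\alpha'+\beta+s=0$, and symmetrically $\alpha+\beta'+s=0$. These equations hold for all such choices. So the coefficients are constant on each remaining bundle, and on each of the two bundles they take exactly two values, with the same difference. This is (ii), with $Y,Y'$ the sets carrying the smaller values.

The hyperplane of a cross form is given by $\varphi_Y=\varphi_{\bar Y'}$ and $\varphi_{\bar Y}=\varphi_{Y'}$. It is the flow space of a network in which the two bundles are replaced by two parallel branches: $Y$ followed by $\bar Y'$, and $\bar Y$ followed by $Y'$. Apply Lemma~\ref{lem:series} to the facet.
\end{proof}

For a flat family, a facet form without negative coefficients is a multiple of a coordinate $x_e$, since the facet must span a hyperplane. Every other facet form has both signs, and we call it a \emph{tie}.

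\begin{lemma}\label{lem:components}
Let $X$ be one of the bundles. The resource set of each component of the family $\{S\cap X:S\in\F\}$ is a module of $\F$, and its inner family is flat.
\end{lemma}
\begin{proof}
The traces on $X$ span $\R^X$, so each component is flat. We prove the module property by induction on $|\F|$.

The main step is to show that, for a cross form $h=g-\varphi_Y-\varphi_{Y'}$ with $Y\subset X$, every trace meeting $Y$ is contained in $Y$. Let $\F'$ be the facet of $h$, and let $X'$ be the bundle containing $Y'$. Since $Y\cup\bar Y'$ and $\bar Y\cup Y'$ are modules of $\F'$, each of $\varphi_Y$ and $\varphi_{\bar Y}$ takes only one nonzero value on $\F'$. Their sum is one and neither is constant. Hence both take only the values $0$ and $1$ on $\F'$.

The inner family of $Y\cup\bar Y'$ is represented by two bundles in series. By induction, $Y$ is partitioned into modules $M$ of $\F'$ with flat inner families $\G_M$, and $\varphi_M=1$ on $\G_M$. It follows that
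\begin{equation}\label{eq:cone}
 x_e\le\varphi_M(x)\qquad\text{for all }e\in M\text{ and }x\in\cone\G_M.
\end{equation}

We claim that $\chi^{S\cap M}\in\cone\G_M$ for every $S\in\F$. It suffices to show that each tie $h_1$ of $\G_M$ is nonnegative on $\F$. Let $v_+>0>v_-$ be its nonzero coefficients. The form $h_1$ is a facet form of $\F'$. The corresponding face of $\F$ lies in one facet other than $\F'$, and that facet has a form $h_1+\mu h$ with $\mu\in\R$.

Suppose that $\mu\ne0$, and write $h=\varphi_{\bar Y}-\varphi_{Y'}$. Then $h_1+\mu h$ has nonconstant coefficients on both $X$ and $X'$, so it is a cross form. Its coefficients on $X'$ differ by $|\mu|$. Its coefficients on $X$ must therefore take exactly two values, which differ by $|\mu|$. They include $v_+$, $v_-$, and $\mu$. Thus $\mu\in\{v_+,v_-\}$ and $|\mu|=v_+-v_-$, which is impossible. So $\mu=0$, and the claim follows.

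By \eqref{eq:cone}, a strategy $S$ that meets $M$ has $\varphi_M(S)\ge1=\varphi_X(S)$. Hence $S\cap X\subseteq M\subseteq Y$. This completes the main step.

Thus a cross form depends on each component only through the flow in it. An internal form on $X$ defines a facet of the cone of the traces. This cone is the direct product of the cones of the components, so the form is supported on one component. Lemma~\ref{lem:test} now applies.
\end{proof}

\section{Prime families with bundles in series}\label{sec:lattice}
Let $\F$ be prime, immune, and graded, and let it be represented by $m\ge2$ bundles in series. By Lemma~\ref{lem:components}, every strategy contains exactly one resource from each bundle, and $\sigma=1$. If $m=2$, then $\F$ is a graph family. We show that $\F$ is a lattice family when $m\ge3$.

\subsection{Conflicts}
This subsection does not use primality. It applies to any immune family of transversals of the bundles that spans $\{x:x(X_1)=\dots=x(X_m)\}$.

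The internal facet forms of such a family are coordinates. Call $(Y,Y')$ a \emph{conflict} if $g-x(Y)-x(Y')$ is a cross form. We then call $Y$ a \emph{conflict set} toward the bundle of $Y'$, with \emph{partner} $Y'$. The strategies are exactly the transversals that do not meet both sets of any conflict.

Two resources in different bundles are \emph{compatible} if some strategy contains both. Projecting the family onto some of its bundles gives a family of the same kind. Among the retained bundles, compatibility is unchanged and every conflict remains a conflict.

Let $(Y,Y')$ be a conflict, and let $c$ lie in a third bundle. The facet of the conflict consists of the strategies that meet $Y\cup Y'$. The last assertion of Lemma~\ref{lem:forms} yields three facts, which also hold with $Y$ and $Y'$ interchanged.
\begin{enumerate}[label=(C\arabic*)]
\item Every resource in $\bar Y$ is compatible with some resource in $Y'$, and no resource in $Y$ is. In particular, $Y'$ determines $Y$ within its bundle.
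\item If $c$ is compatible with some resource in $Y$, then it is compatible with every resource in $Y\cup\bar Y'$.
\item The resource $c$ is compatible with some resource in $Y\cup Y'$.
\end{enumerate}

\begin{lemma}\label{lem:two}
Let $Y_1,Y_2$ be conflict sets of one bundle toward two different bundles, with partners $Y_1',Y_2'$. Then $Y_1$ and $Y_2$ are equal or disjoint. If they are disjoint, no resource in $Y_1'$ is compatible with a resource in $Y_2'$.
\end{lemma}
\begin{proof}
Every $c\in Y_2'$ is incompatible with all of $Y_2$. If $Y_2$ meets $Y_1$, then (C2) shows that $c$ is incompatible with all of $Y_1$. Hence $Y_1\subseteq Y_2$ by (C1), and equality follows by symmetry. If $Y_2\subseteq\bar Y_1$, then (C2) shows that $c$ is incompatible with all of $Y_1'$.
\end{proof}

\begin{lemma}\label{lem:three}
Let $Y_2$ be a conflict set of a bundle $X$ toward $X_k$. Among the conflict sets of $X$ toward bundles other than $X_k$, at most one is disjoint from $Y_2$.
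\end{lemma}
\begin{proof}
Suppose that $Y_1\ne Y_3$ are two such sets, toward $X_j$ and $X_l$. Denote partners by primes. We may assume $Y_1\ne\bar Y_2$, and we choose $a\in X\setminus(Y_1\cup Y_2)$. If $j\ne l$, then $Y_1,Y_2,Y_3$ are pairwise disjoint, and we choose $a$ in $Y_3$.

By (C1), there are $b\in Y_1'$ and $c\in Y_2'$ compatible with $a$. If $j\ne l$, we also take $d\in\bar Y_3'$ compatible with $a$. By (C2), $d$ is compatible with $b$ and $c$. Among the three or four chosen resources, the only incompatible pair is $b,c$. The projection onto their bundles therefore has a conflict $(Z,Z')$ with $b\in Z$ and $c\in Z'$. Applying Lemma~\ref{lem:two} in the projection, at $X_j$ and at $X_k$, gives $Z=Y_1'$ and $Z'=Y_2'$.

If $j\ne l$, Lemma~\ref{lem:two} shows that the resources in $Y_3'$ are incompatible with all of $Z\cup Z'$. This contradicts (C3).

If $j=l$, the resources in $Y_3'$ are incompatible with all of $Z'$, so $Y_3'\subseteq Z$ by (C1). Lemma~\ref{lem:two} at $X_j$ gives $Y_3'=Z=Y_1'$. Then $Y_3=Y_1$ by (C1), a contradiction.
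\end{proof}

\subsection{Recovering the lattice}
\begin{proposition}\label{prop:lattice}
A prime immune graded family represented by $m\ge3$ bundles in series is a lattice family.
\end{proposition}
\begin{proof}
Call two bundles neighbors if there is a conflict between them. The resulting graph is connected. Otherwise the family would be a product of two families and would not be prime.

\emph{Step 1: Each bundle has either one conflict set or two disjoint ones.}
Consider first a bundle with at least two neighbors whose conflict sets are not all equal. Two of them, $Y_1$ and $Y_2$, are then distinct and point toward different bundles. They are disjoint by Lemma~\ref{lem:two}. By Lemmas~\ref{lem:two} and~\ref{lem:three}, every other conflict set of the bundle equals $Y_1$ or $Y_2$.

Now let a bundle have a single neighbor $X$. Since $m\ge3$, the bundle $X$ has another neighbor, so it has at most two conflict sets. Suppose that it has two, $Y_1$ and $Y_2$, and that both have partners $Y_1',Y_2'$ in the given bundle. One of them, say $Y_2$, also has a partner $Y''$ in another bundle. A resource in $Y_1'\cap Y_2'$ would be incompatible with all of $Y_2$, and by Lemma~\ref{lem:two} with all of $Y''$. This contradicts (C3), so $Y_1'$ and $Y_2'$ are disjoint.

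\emph{Step 2: Literals and wildcards.}
Two resources of a bundle that lie in the same conflict sets are interchangeable, so they form a module. By primality, every conflict set is a singleton, and each bundle has at most one resource outside its conflict sets. Thus each bundle has two or three resources. In a bundle of size three, call the resource outside the conflict sets a wildcard. Call all other resources literals.

A wildcard can replace a literal of its bundle in any strategy. Conversely, a wildcard in a strategy $S$ can be replaced by one of the two literals. If not, $S$ contains a partner of each. By (C1) these partners are distinct, so they lie in different bundles. They are then incompatible by Lemma~\ref{lem:two}, a contradiction. Hence $\F$ arises from its wildcard-free strategies by arbitrary wildcard replacements.

\emph{Step 3: The digraph.}
Consider the vector with value $1/2$ on every literal and $0$ on every wildcard. It satisfies all facet inequalities, and it satisfies the cross inequalities with equality. It is therefore a convex combination of wildcard-free strategies, each containing exactly one resource of every conflict. Fix one of these strategies, and name its resources $a_1^+,\dots,a_m^+$. Name the other literals $a_1^-,\dots,a_m^-$. Every conflict now has the form $(\{a_i^+\},\{a_j^-\})$, and we record it as an arc from $i$ to $j$. The wildcard-free strategies correspond exactly to the closed sets of this digraph.
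\end{proof}

\section{Prime flat families}\label{sec:flat}
The \emph{size} of a family is its number of resources plus its number of strategies. Throughout this section, $\F$ is flat, prime, and immune, with grading $q$. We assume inductively that every prime immune graded family of smaller size is basic.

Take any smaller immune graded family with at least two resources. By passing repeatedly to quotients, we can write it as $\N[\G_1,\dots,\G_n]$ with $\N$ prime and $n\ge2$. By Lemma~\ref{lem:subst}(c) and the inductive assumption, $\N$ is basic, and the family is constructible. This applies in particular to every proper face of $\F$.

\subsection{Matroid partitions and cores}
A \emph{matroid partition} of a graded family is a partition of its resources into modules, called \emph{parts}, whose quotient is a matroid family. We next describe sets that no such partition can split. For a set $K$, write $K*\G=\{K\cup U:U\in\G\}$.

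\begin{definition}
Let $\G$ be a connected family on a set $M$ with $|M|\ge2$. We call $M$ a \emph{core} of a graded family, with \emph{context} $K$, if $K\cap M=\varnothing$ and one of the following holds.
\begin{enumerate}[label=\textup{(\Roman*)}]
\item $K*(\G\cup\{A\})$ is a face, for some nonempty set $A$ disjoint from $K\cup M$.
\item $K*\G$ is a face, and $\G=\N[\G_1,\dots,\G_n]$, where $\N$ is prime and has an edge consisting of two disjoint strategies, each with at least two elements.
\end{enumerate}
\end{definition}
In both cases, some $U\in\G$ with $|U|\ge2$ is a side of an edge with common part $K$. In both cases, too, no resource of $M$ lies in all strategies of the face.

\begin{lemma}\label{lem:cores}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item In any matroid partition, each side of an edge lies in one part, and each core lies in one part.
\item Every immune graded family smaller than $\F$ has a matroid partition with the following property. If $M$ is a part with $|M|\ge2$ and $S$ is a strategy meeting $M$, then $M$, with its inner family, is a core with context $S\setminus M$.
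\end{enumerate}
\end{lemma}
\begin{proof}
(a) An edge is inner or exchanges one part for another. This proves the claim for sides. For a core of type (I), every $U\in\G$ is a side, and $\G$ is connected.

For a core of type (II), some side meets two blocks of $\N[\G_1,\dots,\G_n]$. Let $P$ be the part containing this side. Interchanging the traces on $P$ of two members of the face $K*\G$ preserves the sum of their incidence vectors, so it gives two members of the face. Hence $P\cap M$ is a module of $\G$. By Lemma~\ref{lem:subst}(d), it equals $M$.

(b) We use induction on the number of resources; the case of one resource is trivial. Write the family as $\N[\G_1,\dots,\G_n]$ with $\N$ prime and basic, and $n\ge2$.

Suppose that $\N$ is a matroid family. For each coloop $j$, partition its block by induction. For each other $j$, partition its block into the components of $\G_j$, which replaces $j$ by a parallel class. The quotient is again a matroid family. A part of the latter kind is not a coloop, so it can be exchanged out of every basis containing it. By Lemma~\ref{lem:subst}(a), it is a singleton or a core of type (I) with the required contexts.

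Suppose that $\N$ is not a matroid family. Then $n\ge3$, and the whole family is connected. We take a single part and verify (II).

If $\N$ is a graph family, the graph is not complete, and no two vertices have the same neighbors. So there are nonadjacent vertices $u,v$ and a vertex $u'$ adjacent to $u$ but not to $v$. Let $v'$ be a neighbor of $v$. Give weights $0,0,-1,1$ to $u,u',v,v'$ and large weights to all other vertices. The minimizers are $uu'$ and $vv'$, which form the required edge.

If $\N$ is a lattice family, its digraph is weakly connected and has at least two nodes. The valid inequalities $x_{a_i^+}+x_{a_j^-}\le1$, one for each arc, and $x_{w_i}\ge0$ are all tight at exactly two strategies. These are $\{a_1^+,\dots,a_m^+\}$ and $\{a_1^-,\dots,a_m^-\}$, which form the required edge.
\end{proof}

\subsection{A weight bound}
\begin{lemma}\label{lem:half0}
In a flat constructible family, every edge with nonempty common part has weight at most $1/2$. So does every resource that is not a strategy by itself.
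\end{lemma}
\begin{proof}
We use induction on the number of resources. Write the family as $\N[\G_1,\dots,\G_n]$ with $\N$ basic, $n\ge2$, and all $\G_j$ constructible. All constituents are flat. A flat lattice family has a single node and is a matroid family. So $\N$ is a matroid or graph family. Its strategies have a common size $r$, and by uniqueness of the grading each block strategy has weight $1/r$.

If $r\ge2$, the bound holds for resources and for inner edges. It also holds for outer edges with nonempty common part, because these exchange one block for another. If $r=1$, outer edges have empty common part, and we apply induction to the blocks.
\end{proof}

\begin{lemma}\label{lem:half}
Every edge of $\F$ with nonempty common part and a side of size at least two has weight at most $1/2$.
\end{lemma}
\begin{proof}
Let the edge have common part $K$ and a side $R$ containing distinct resources $b,c$. Put $S=K\cup R$. The vector $\chi^{\{b\}}/q_b-\chi^{\{c\}}/q_c$ is not in the span of the edge, on which $x_b=x_c$. Since $\F$ is flat, this span is the intersection of the hyperplanes of the facets that contain the edge. One of these facets, $\F'$, therefore has a form with different coefficients at $b$ and $c$.

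A coordinate form that vanishes on $S$ has zero coefficients at $b$ and $c$, so this form is a tie. Let $I$ and $J$ be the sets carrying its two nonzero coefficient values, named so that $b\in I$ and $c\notin I$. We may interchange $b$ and $c$ to achieve this.

The facet $\F'$ is represented by the bundles $I$ and $J$ in series, in parallel with all remaining arcs. Hence $M=I\cup J$ is a module of $\F'$, by Lemma~\ref{lem:series} or because $M=E$. Let $\G$ be its inner family, and let $\N$ be the quotient in which $M$ is shrunk to one resource. Then $\N$ is constructible, and it is flat by Lemma~\ref{lem:subst}(b).

We claim that $S\cap M\subseteq R$. If the edge is outer, this holds because $R$ meets $M$. If it is inner, then $c\in J$. By Lemma~\ref{lem:components}, $\G$ is a bipartite graph family with blocks substituted, each block lying in $I$ or in $J$. A side that meets both $I$ and $J$ is therefore a whole strategy of $\G$. The claim follows.

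If $R=S\cap M$, then $q(R)$ is the weight of a single resource of $\N$, and this resource lies in a strategy together with $K$. Otherwise the edge is an edge of $\N$ with the same weight and with common part $K$. In both cases Lemma~\ref{lem:half0} gives $q(R)\le1/2$.
\end{proof}

\subsection{Gluing the links}
\begin{proposition}\label{prop:flat}
$\F$ is a matroid family or a graph family.
\end{proposition}
\begin{proof}
This is clear if $|E|\le2$. Let $|E|\ge3$, so that $\F$ is connected by primality. Since $\F$ is flat, every link $\F(k)$ is a proper face. Fix a matroid partition of each link as in Lemma~\ref{lem:cores}(b). The resource $k$ lies in no core of $\F(k)$, so every part of size at least two has a context containing $k$. Lemma~\ref{lem:half} gives:
\begin{equation}\label{eq:light}
 \text{the traces on a part of size at least two have weight at most }1/2.
\end{equation}

Suppose first that all parts of all links are singletons. Then every link is a matroid family. Intersecting strategies have equal size, so all strategies have the same size $r\ge2$. If $r=2$, then $\F$ is a graph family. If $r\ge3$, we use the theorem of Terai and Trung \cite[Theorem 2.7]{terai}: a connected simplicial complex of dimension at least two whose vertex links are all matroids is a matroid. It shows that $\F$ is a matroid family.

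Otherwise, choose a part $M$ of maximum size over all links, and let $\G$ be its inner family. Then $1<|M|<|E|$. We show that $M$ is a module of $\F$, which is a contradiction.

Call a strategy $S$ \emph{regular} if $S\cap M\in\G$ and $(S\setminus M)*\G\subseteq\F$. It suffices to find a nonempty set $\mathcal S$ of regular strategies such that
\begin{equation}\label{eq:closed}
 S\in\mathcal S,\quad \{S,T\}\text{ is an edge},\quad S\cap T\cap M\ne\varnothing
 \quad\Longrightarrow\quad T\in\mathcal S.
\end{equation}
Indeed, fix $S\in\mathcal S$. Since $\G$ is connected, \eqref{eq:closed} puts the whole face $(S\setminus M)*\G$ in $\mathcal S$. So $\mathcal S$ meets the link $\F(b)$ of each $b\in M$, and by \eqref{eq:closed} it contains that link. Every strategy meeting $M$ is then regular, which makes $M$ a module.

\emph{Step 1: Edges that keep part of the context.}
Let $\mathcal S_1$ consist of the strategies that meet $M$ and lie in a link having $M$ as a part with inner family $\G$. These strategies are regular. Take $S\in\mathcal S_1$, and put $K=S\setminus M$ and $U=S\cap M$.

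For every $k\in K$, the set $M$ is a core of $\F(k)$, because it is a core with context $K$. By Lemma~\ref{lem:cores}(a) and maximality, $M$ is a part of $\F(k)$. Its inner family there is $\{U'\subseteq M:K\cup U'\in\F\}=\G$. Thus \eqref{eq:closed} holds for $\mathcal S_1$ whenever $T$ meets $K$.

If \eqref{eq:closed} always holds for $\mathcal S_1$, we are done. Otherwise, some $S=K\cup U$ in $\mathcal S_1$ has an edge with nonempty common part whose side $S\setminus T$ contains $K$. By \eqref{eq:light}, $q(K)\ge1/2$. By Lemma~\ref{lem:half}, the side is exactly $K$.

Write $\F/K=\{T\setminus K:K\subseteq T\in\F\}$. If a member of $\F/K$ meets $M$, its trace on $M$ belongs to $\G$, and comparing weights shows that it equals this trace. Hence $\G$ is a component of $\F/K$.

\emph{Step 2: Splits.}
We now let $K$ and $U$ vary. A \emph{split} is a partition $(K,U)$ of a strategy such that $U\ne\varnothing$, $q(K)\ge1/2$, and for every $b\in U$ the set $K$ is the trace of that strategy on one part of $\F(b)$. By \eqref{eq:light}, the last condition holds as soon as $K$ is contained in one part of $\F(b)$ for each $b\in U$. Therefore the pair found in Step 1 is a split, by Lemma~\ref{lem:cores}(a).

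It is also enough that $K$ be the trace on a part of $\F(b)$ for a single $b\in U$. This is clear if $|K|=1$. If $|K|\ge2$, that part is a core with context $U$. It is then a core of $\F(b')$ for every $b'\in U$, and it lies in one part of $\F(b')$.

Consider an edge at a split $(K,U)$ whose common part contains some $b\in U$. In $\F(b)$, this edge is inner or exchanges one part for another. So it changes only $U$ or only $K$. Its other end is $K\cup U'$ or $K'\cup U$, where $K$ or $K'$, respectively, is the trace on a part of $\F(b)$. Thus $(K,U')$ or $(K',U)$ is again a split.

\emph{Step 3: The two kinds of edges commute.}
Let a split $(K,U)$ have edges to $K'\cup U$ and to $K\cup U'$, with $b\in U\cap U'$. In $\F(b)$, these edges change different parts. If both are exchanges, then the exchanged parts have different weights, because
\[
 q(K)\ge1/2\ge q(U)>q(U\setminus U').
\]
A grading of a matroid family is constant on each connected component of the matroid. So in this case the two parts lie in different components. In every case, Lemma~\ref{lem:subst}(a) shows that the two edges lie in a square face with fourth vertex $K'\cup U'$. In particular, the split $(K,U')$ has an edge to $K'\cup U'$.

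Repeat this along paths of edges with nonempty common parts in $\F/K$. It follows that the component of $U$ in $\F/K$ is contained in $\F/K'$. By symmetry, $U$ has the same component in $\F/K$ and in $\F/K'$.

\emph{Step 4: Conclusion.}
Let $\mathcal S_2$ consist of the strategies $K\cup U$ for which $(K,U)$ is a split and $\G$ is the component of $U$ in $\F/K$. These strategies are regular, and their trace on $M$ is $U$. The set $\mathcal S_2$ is nonempty by Steps 1 and 2, and it satisfies \eqref{eq:closed} by Steps 2 and 3. Hence $M$ is a module.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Constructible families are immune by Propositions~\ref{prop:subst} and~\ref{prop:basic}.

We prove by induction on the size that every prime immune graded family is basic. By Lemmas~\ref{lem:network} and~\ref{lem:series}, such a family is represented by $m\ge1$ bundles in series. If $m=1$, apply Proposition~\ref{prop:flat}. If $m=2$, it is a graph family by Lemma~\ref{lem:components}. If $m\ge3$, apply Proposition~\ref{prop:lattice}.

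Finally, an immune graded family that is not prime is a substitution of families with fewer resources. These are immune and graded by Lemma~\ref{lem:subst}(c), so the family is constructible by induction.
\end{proof}

\section{Immunity for multiple populations}\label{sec:multi}
\begin{proof}[Proof of Theorem~\ref{thm:multi}]
Assume (i) and (ii). Take the distinct components and the outside options as blocks. Each population chooses one block from its own list, which is a matroid family of rank one. Such a system is immune \cite[Theorem 3.1]{fujishige}, and Proposition~\ref{prop:subst} applies.

Conversely, let the system be immune, and fix a component of $\F_i$. Give cost zero to every $o_j$ with $j\ne i$, and give a large constant cost to all remaining resources outside the component. There is an equilibrium in which population $i$ uses only the component and all other populations use their outside options. This proves (i).

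For (ii), it suffices to show that if $S\in\F_i$ meets $T\in\F_j$, then $S\in\F_j$. Choose positive weights $p$ that are tiny on $S$, moderate on $T\setminus S$, and huge elsewhere, and that give distinct sets distinct weights. Then $S$ is the cheapest member of $\F_i$. The cheapest member $T'$ of $\F_j$ is contained in $S\cup T$. It meets $S$, because otherwise it would be a proper subset of $T$.

Suppose that $T'\ne S$. After interchanging the two populations if necessary, we have $S\not\subseteq T'$. Give $o_i$ the weight $p(S)$, and give all other outside options a larger weight than any strategy. The menu of population $i$ is then $\{S,\{o_i\}\}$, and every other menu has one member. So the space $L$ in Theorem~\ref{thm:cwy}(c) is spanned by $\chi^{\{o_i\}}-\chi^S$.

The point $\chi^{T'}-\chi^S+\chi^{\{o_i\}}$ is the only point of $\chi^{T'}+L$ that vanishes on $S\cap T'$. It is therefore basic. But it is negative on $S\setminus T'$, which contradicts Theorem~\ref{thm:cwy}(c). Hence $S=T'\in\F_j$.
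\end{proof}

\section{Examples and consequences}\label{sec:examples}
\begin{example}[All three classes are needed]
The families
\[
 \{abc,abd,acd,bcd\},\qquad\{ab,bc,cd,de,ea\},\qquad\{abc,bcd,cde,def\}
\]
are prime, and each belongs to exactly one basic class. The first is the uniform matroid $U_{3,4}$, and the second is the $5$-cycle. The third is the lattice family of a directed path on three nodes, with literal pairs $\{a,d\}$, $\{b,e\}$, and $\{c,f\}$.
\end{example}

\begin{example}[Unequal sizes]
All strategies of a basic family have the same size. Hence a prime graded family with strategies of different sizes is never immune. This covers the Wheatstone family $\{ab,cd,ade\}$ and the family $\{ad,bce,bde,cde\}$ from \cite{cwy}.

In the other direction, every family whose strategies have at most two resources is immune. After strategies containing other strategies are discarded, it is a disjoint union of a graph family and singletons, and is therefore constructible.
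\end{example}

\begin{example}[Vertex covers]\label{ex:covers}
Take a bipartite graph with color classes $X$ and $X'$ and at least one edge. Direct every edge from $X$ to $X'$. A set $J$ is closed exactly when $(X\setminus J)\cup(X'\cap J)$ is a vertex cover. In the corresponding lattice family, give zero cost to $a_u^+$ for $u\in X$ and to $a_v^-$ for $v\in X'$. What remains is the family of vertex covers, which is therefore immune.

For the path on vertices $1,\dots,5$, the minimal covers are $24$, $135$, $134$, and $235$. This immune family is not graded, since
\[
 \chi^{134}+\chi^{235}=\chi^{24}+\chi^{135}+\chi^{3}.
\]
Constructible families are graded, so the hypothesis of Theorem~\ref{thm:main} cannot simply be dropped.
\end{example}

\section{Conclusion}
Among graded families, immunity to the strong Braess paradox has exactly three sources: matroids, graphs, and distributive lattices with wildcards. Substitution produces every other immune graded family from these. The same construction describes each menu of an arbitrary immune family and, when the populations have outside options, the graded components that they may share.

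Two parts of the question in \cite{cwy} remain open. The first is a global description of immune families that are not graded. Example~\ref{ex:covers} shows that further prime families occur there. The second is the case of several populations without outside options, for which Proposition~\ref{prop:subst} and \cite{fujishige} give a sufficient construction: matroid games played on shared immune blocks.

\end{document}
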